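\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nm}{\mathfrak{N}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Moments of the $\ell$-torsion in class groups]{An elementary proof of moment bounds for the $\ell$-torsion in class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Frei and Widmer for the moments of the $\ell$-torsion in class groups of quadratic fields, in the sharper form due to Koymans and Thorner. It rests on Minkowski's convex body theorem, Chebyshev's estimates and the periodicity of quadratic characters. It needs no unit lattice, regulator, class number formula or $L$-function, and it treats real and imaginary fields alike. The algebraic part of the proof works in every degree.
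\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the moments of $\#\Cl_K[\ell]$, the number of ideal classes of a number field $K$ whose order divides a given integer $\ell\geq 1$. Number fields lie in a fixed algebraic closure of $\IQ$, and $D_K$ is the absolute value of the discriminant of $K$. The parameters $X$ and $Y$ are real numbers $\geq 2$, and the subscripts of $\ll$ indicate what the implied constant may depend on. Our aim is a short and elementary proof of the following estimate.

\begin{theorem}\label{thm:quad}
For every integer $\ell\geq1$ and all real $k\geq 0$ and $\varepsilon>0$,
\[
\sum_{\substack{[K:\IQ]=2\\ D_K\leq X}}\#\Cl_K[\ell]^k\ll_{\ell,k,\varepsilon}X^{\frac k2+1-\min\left\{1,\frac{k}{\ell+1}\right\}+\varepsilon}.
\]
\end{theorem}

This contains the main theorem of Frei and Widmer \cite[Theorem 1.1]{FW}, which has $\ell+2$ in place of $\ell+1$. The sharper exponent is due to Koymans and Thorner \cite[Theorem 1.1]{KT}, so our contribution lies in the proof. Beyond the basic theory of ideals and of the Kronecker symbol, it uses only Minkowski's convex body theorem and Chebyshev's estimates $\pi(Y)\asymp Y/\log Y$.

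The case $k=1$ has a known application to counting fields. By a method of Kl\"uners (see \cite[\S7]{FW} and \cite[Corollary 1.2]{KT}), it shows that the number of dihedral fields of odd prime degree $p$ with $D_K\leq X$ is $\ll_{p,\varepsilon}X^{3/(p-1)-2/(p^2-1)+\varepsilon}$.

\subsection{Background}

Let $K$ have degree $d$. It has at most $\tau_d(n)$ integral ideals of norm $n$, where $\tau_d$ is the $d$-fold divisor function. Writing $\Nm$ for the absolute norm, we thus have
\begin{equation}\label{eq:ideals}
\#\{0\neq\fb\subset\OO_K\: ;\: \Nm\fb\leq Z\}\leq Z(1+\log Z)^{d-1}\qquad(Z\geq1).
\end{equation}
Every class contains an integral ideal of norm at most $D_K^{1/2}$, which gives Landau's ``trivial'' bound
\begin{equation}\label{eq:trivial}
\#\Cl_K[\ell]\leq\#\Cl_K\ll_{d,\varepsilon}D_K^{1/2+\varepsilon}.
\end{equation}
Extending an idea of Michel and Soundararajan, Ellenberg and Venkatesh \cite[Lemma 2.3]{EV} showed that small split primes yield a saving over \eqref{eq:trivial}. Larger split primes save more, unless many of the ideals $(\fp\fq^{-1})^\ell$ formed from them have small generators, and such generators can be counted over all fields at once. Heath-Brown and Pierce \cite{HBP} followed this strategy for imaginary quadratic fields. Frei and Widmer \cite{FW} developed a version for arbitrary number fields, and Koymans and Thorner \cite{KT} combined the two. For $k=1$ and primes $\ell\geq5$, bounds stronger than Theorem \ref{thm:quad} are proved in \cite{HBP,CK}.

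We keep this strategy, and simplify the proof at three points.

The main one is the key lemma. In \cite[Proposition 2.1]{FW} and \cite[Theorem 3.3]{KT}, the product of class number and regulator is bounded by the analytic class number formula. The regulator is then cancelled by cutting a fundamental domain of the unit lattice into small cells. This takes Dirichlet's unit theorem, a reduced basis, and lower bounds for its vectors and for the regulator. We replace all of this by one injection (Proposition \ref{prop:key}): a pair consisting of a torsion class and a split prime is encoded by an ideal of small norm and $d$ integers of logarithmic size. The convex body used for the encoding is the one that Bhargava, Shankar, Taniguchi, Thorne, Tsimerman and Zhao \cite{BSTTTZ} attach to a torsion class, here combined with a split prime. The encoding is also related to the reduction of Arakelov divisors, see \cite{Schoof}.

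The second point is the supply of split primes. It is taken from \cite{PTW} in \cite{FW} and from \cite{LOTZ} in \cite{KT}, and both sources rest on zero-density estimates. For quadratic fields the large sieve can serve instead, as in \cite[\S2]{HBP}. We use the same device of raising a character sum to a high power, which belongs to the circle of ideas of Linnik \cite{Linnik} and also appears in \cite{LOS}. With a high enough power, periodicity does the work of the large sieve (Lemma \ref{lem:split}).

The third point is the passage to moments. In place of the recursively chosen decomposition of the family in \cite[Proposition 3.2]{FW}, we sort the fields by $\#\Cl_K[\ell]$ and bound the $N$-th largest value directly.

Much deeper pointwise results have recently been put forward. A zero-free half-plane for Dirichlet $L$-functions is given in \cite{OAI}, with applications to class groups in \cite{FSW}. Moreover, \cite{Tame} reports a claim, stated in Lean and without an available written proof, of the conjectured bound $\#\Cl_K[\ell]\ll_{d,\ell,\varepsilon}D_K^\varepsilon$. That bound would imply Theorem \ref{thm:quad}. We use none of these results.

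\subsection{Further main results}

The degree plays no role in the algebraic part of the argument. We therefore also recover the other two main results of Frei and Widmer, quoting the same results on split primes and on the number of fields as they do. Put $\delta_0(3)=2/25$, $\delta_0(4)=1/48$ and $\delta_0(5)=1/200$.

\begin{theorem}\label{thm:345}
Let $d\in\{3,4,5\}$, and let $S$ be the family of fields of degree $d$, omitting the $D_4$-fields if $d=4$. For every integer $\ell\geq1$ and every $\varepsilon>0$,
\[
\sum_{K\in S,\ D_K\leq X}\#\Cl_K[\ell]\ll_{\ell,\varepsilon}X^{\frac32-\min\left\{\delta_0(d),\frac1{(d-1)\ell+2}\right\}+\varepsilon}.
\]
\end{theorem}

\begin{theorem}\label{thm:GRH}
Let $c_1,\rho>0$, and let $S$ be a family of fields of degree $d\geq2$ that has, for each $X$, at most $c_1X^\rho$ members with $D_K\leq X$. Assume the Riemann hypothesis for the Dedekind zeta functions of the normal closures of all $K\in S$. For every integer $\ell\geq1$ and all real $k\geq0$ and $\varepsilon>0$,
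\[
\sum_{K\in S,\ D_K\leq X}\#\Cl_K[\ell]^k\ll_{d,\rho,c_1,\ell,k,\varepsilon}X^{\frac k2+\rho-\min\left\{\rho,\frac{\rho k}{(d-1)\ell+1}\right\}+\varepsilon}.
\]
\end{theorem}

These contain \cite[Theorems 1.3 and 1.4]{FW}, where the denominators are $(d-1)\ell+3$ and $(d-1)\ell+2$. For fields without intermediate subfields, the exponent of Theorem \ref{thm:GRH} has been reached unconditionally by deeper methods \cite{KT,LOS}. We do not treat the results on prescribed Galois groups in \cite[\S1.3]{FW}.

\subsection{Plan of the paper}

The key lemma is in \S\ref{sec:key}. It bounds $\#\Cl_K[\ell]$ in terms of the split primes that are not ``linked''. In \S\ref{sec:count} we show that there are few linked primes, and in \S\ref{sec:split} that quadratic fields have many split primes on average. The theorems follow in \S\ref{sec:proofs}.

\section{A key lemma without units}\label{sec:key}

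Let $K$ be a number field of degree $d\geq2$, and let $\sigma$ run over its $d$ embeddings into $\IC$. We use Minkowski's theorem in the following standard form (cf.\ \cite[Chapter I, Theorem 5.3]{Neukirch}). If $\fc$ is a nonzero fractional ideal of $K$, and if the numbers $t_\sigma=t_{\bar\sigma}>0$ satisfy $\prod_\sigma t_\sigma\geq D_K^{1/2}\Nm\fc$, then some nonzero $x\in\fc$ has $|\sigma x|\leq t_\sigma$ for all $\sigma$.

Let $s_K(Y)$ be the number of primes $p\leq Y$ that split completely in $K$. We call such a prime $p$ \emph{linked} if there are another such prime $q\neq p$, prime ideals $\fp\mid p$ and $\fq\mid q$, and an element $\alpha\in K$ with
\begin{equation}\label{eq:linked}
\alpha\OO_K=(\fp\fq^{-1})^\ell\qquad\text{and}\qquad|\sigma\alpha|\leq2\ \text{ for all }\sigma.
\end{equation}
Let $r_K(Y)$ be the number of linked primes.

\begin{proposition}\label{prop:key}
If $D_K\leq X$, then
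\[
\#\Cl_K[\ell]\cdot\bigl(s_K(Y)-r_K(Y)\bigr)\ll_{d,\ell}X^{1/2}(\log XY)^{2d-1}.
\]
\end{proposition}

\begin{proof}
The left-hand side counts the pairs $(C,p)$ in which $C\in\Cl_K[\ell]$ and $p\leq Y$ is completely split but not linked. Fix a prime ideal $\fp$ above each such $p$.

Given a pair $(C,p)$, choose $\fa\in C$ and a generator $\beta$ of $\fa^\ell$. Apply Minkowski's theorem with
\[
\fc=\fp\fa^{-1},\qquad t_\sigma=(pX^{1/2})^{1/d}\,|\sigma\beta|^{-1/\ell},
\]
noting that $\prod_\sigma t_\sigma=pX^{1/2}/\Nm\fa=X^{1/2}\Nm\fc$. With the resulting $x\in\fc$, put $\fb=x\fc^{-1}$ and $\gamma=x^\ell\beta$. Then $\fb$ is an integral ideal with $\fb\fp=x\fa$, and
\[
C=[\fb\fp],\qquad \Nm\fb\leq X^{1/2},\qquad\gamma\OO_K=(\fb\fp)^\ell,\qquad|\sigma\gamma|\leq(XY)^{\ell/d}.
\]
As $\gamma$ is a nonzero algebraic integer, $\prod_\sigma|\sigma\gamma|\geq1$. Hence also $|\sigma\gamma|\geq(XY)^{-\ell}$ for all $\sigma$. Give the pair $(C,p)$ the label
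\[
\Bigl(\fb,\ \bigl(\lfloor\log_2|\sigma\gamma|\rfloor\bigr)_\sigma\Bigr).
\]
By \eqref{eq:ideals}, there are $\ll_{d,\ell}X^{1/2}(\log XY)^{2d-1}$ possible labels.

It remains to see that the label determines the pair. Suppose that $(C,p)$ and $(C',q)$ have the same label, and let $\fp,\gamma$ and $\fq,\gamma'$ be the prime ideals and elements attached to them. Then $\alpha=\gamma/\gamma'$ satisfies \eqref{eq:linked}. Since $p$ is not linked, $q=p$. Thus $\fq=\fp$ and $C'=[\fb\fp]=C$.
\end{proof}

\section{Counting linked primes}\label{sec:count}

Linked primes are counted through the minimal polynomial of $\alpha$. This idea is due to Frei and Widmer \cite[Lemmas 4.1 and 4.2]{FW}. That one gains by counting the elements $\alpha$, rather than the fields containing one, comes from \cite{HBP} and \cite[Lemma 4.1]{KT}.

\begin{lemma}\label{lem:count}
Summing over all number fields of degree $d$, we have
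\[
\sum_K r_K(Y)\ll_d\pi(Y)^2\,Y^{(d-1)\ell}.
\]
\end{lemma}

\begin{proof}
Let $p$ be linked in $K$, take $q$ and $\alpha$ as in \eqref{eq:linked}, and let $f=\prod_\sigma(T-\sigma\alpha)$ be the characteristic polynomial of $\alpha$. Its coefficients lie in $\IZ[1/q]$, because $q^\ell\alpha\in\OO_K$.

As $q$ splits completely, $f$ factors into linear factors over $\IQ_q$, its roots being the images of $\alpha$ in the $d$ completions of $K$ above $q$. One root has valuation $-\ell$, and the others have valuation $0$. So $q^\ell f\in\IZ_q[T]$, and $f$ has a simple root. Since $f$ is a power of the minimal polynomial of $\alpha$, it follows that $K=\IQ(\alpha)$. Using \eqref{eq:linked} for the norm and the size of $\alpha$, we obtain
\[
q^\ell f=q^\ell T^d+a_1T^{d-1}+\cdots+a_{d-1}T\pm p^\ell,\qquad a_i\in\IZ,\quad|a_i|\leq3^dY^\ell.
\]
There are $\ll_d\pi(Y)^2Y^{(d-1)\ell}$ such polynomials, each with at most $d$ roots. The polynomial determines $p$, and the root $\alpha$ determines $K$.
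\end{proof}

Now let $E$ be a set of $N\geq1$ fields of degree $d$, each with $D_K\leq X$ and $\#\Cl_K[\ell]\geq H>0$. Averaging Proposition \ref{prop:key} over $E$ and inserting Lemma \ref{lem:count} gives
\begin{equation}\label{eq:upper}
\frac1N\sum_{K\in E}s_K(Y)\ll_{d,\ell}\frac{X^{1/2}(\log XY)^{2d-1}}{H}+\frac{\pi(Y)^2\,Y^{(d-1)\ell}}{N}.
\end{equation}

\section{Bounding the number of split primes}\label{sec:split}

For quadratic fields, the left-hand side of \eqref{eq:upper} is large for every set $E$ that is not too small.

\begin{lemma}\label{lem:split}
Let $\delta>0$, let $X$ be sufficiently large in terms of $\delta$, and let $N\geq Y\geq X^\delta$. Every set $E$ of $N$ quadratic fields with $D_K\leq X$ satisfies
\[
\frac1N\sum_{K\in E}s_K(Y)\geq\frac{\pi(Y)}3.
\]
\end{lemma}

\begin{proof}
Let $\chi_K$ be the Kronecker symbol of $K$, and put $F(n)=N^{-1}\sum_{K\in E}\chi_K(n)$. Fix an even integer $m\geq4/\delta$ and put $Z=Y^m$. Since $N\leq2X$, we have $Z\geq X^4\geq NX^2$.

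For $K\neq K'$, the product $\chi_K\chi_{K'}$ is a non-principal character modulo $D_KD_{K'}\leq X^2$. It sums to zero over a period, so its sum over any interval is at most $X^2$ in absolute value. Expanding the square, we get
\[
\sum_{n\leq Z}F(n)^2\leq\frac ZN+X^2\leq\frac{2Z}N.
\]
An integer is an ordered product of $m$ primes in at most $m!$ ways. Hence the convexity of $t\mapsto t^m$, the complete multiplicativity of $\chi_K$ and the Cauchy--Schwarz inequality give
\begin{align*}
\Bigl(\sum_{p\leq Y}F(p)\Bigr)^m&\leq\frac1N\sum_{K\in E}\Bigl(\sum_{p\leq Y}\chi_K(p)\Bigr)^m=\sum_{p_1,\ldots,p_m\leq Y}F(p_1\cdots p_m)\\
&\leq m!\sum_{n\leq Z}|F(n)|\leq m!\,Y^m\sqrt{2/N}.
\end{align*}
As $N\geq Y$, this shows that $\sum_{p\leq Y}F(p)\ll_\delta Y^{1-1/(2m)}$.

Now $1+\chi_K(p)$ equals $2$ if $p$ splits and $0$ if $p$ is inert, and at most $\log_2X\ll_\delta\log Y$ primes ramify. Therefore
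\[
\frac2N\sum_{K\in E}s_K(Y)=\pi(Y)+O_\delta\bigl(Y^{1-1/(2m)}\bigr).
\]
The lemma follows, since $\pi(Y)\gg Y/\log Y$.
\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:quad}}\label{sec:proofquad}

Fix $\delta>0$ with $2k\delta<\varepsilon$. We may assume that $X$ is large in terms of $\ell$ and $\delta$. There are at most $2X$ quadratic fields with $D_K\leq X$. List them as $K_1,K_2,\ldots$ so that $H_N=\#\Cl_{K_N}[\ell]$ is non-increasing in $N$. We claim that
\begin{equation}\label{eq:rank}
H_N\ll_{\ell,\delta}X^{1/2+2\delta}N^{-1/(\ell+1)}.
\end{equation}
If $N^{1/(\ell+1)}<X^\delta$, this follows from \eqref{eq:trivial}. Otherwise, apply Lemma \ref{lem:split} and \eqref{eq:upper} with $E=\{K_1,\ldots,K_N\}$, $H=H_N$ and $Y=N^{1/(\ell+1)}$ to get
\[
\pi(Y)\ll_\ell\frac{X^{1/2}(\log X)^3}{H_N}+\frac{\pi(Y)^2}{Y}.
\]
The last term is $O(\pi(Y)/\log Y)$, and $Y\geq X^\delta$ is large, so this term is absorbed by the left-hand side. Thus $H_N\ll_\ell X^{1/2}(\log X)^4/Y$, which proves \eqref{eq:rank}.

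With $\theta=\min\{1,k/(\ell+1)\}$, we conclude that
\[
\sum_NH_N^k\ll_{\ell,k,\delta}X^{k/2+2k\delta}\sum_{N\leq2X}N^{-\theta}\ll X^{k/2+1-\theta+2k\delta}\log X.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:345}}

Let $\delta=\min\{\delta_0(d),1/((d-1)\ell+2)\}$ and $Y=X^\delta$. By dyadic summation, it is enough to treat the fields $K\in S$ with $X\leq D_K<2X$, for large $X$. We quote two facts about these fields. There are $O(X)$ of them \cite{DH,Bh05,Bh10}. Moreover, for some $c=c(\delta)>0$, all but $O_{\delta,\varepsilon}(X^{1-\delta+\varepsilon})$ of them satisfy $s_K(Y)>M$, where $M=cY/\log X$. The latter is \cite[Theorem 2.1]{EPW}, and holds for every $0<\delta\leq\delta_0(d)$.

By Lemma \ref{lem:count}, the number of fields with $r_K(Y)>M/2$ is
\[
\ll Y^{(d-1)\ell+2}/M\ll_\ell X^{1-\delta}\log X.
\]
So $s_K(Y)-r_K(Y)\geq M/2$ with $O_{\ell,\varepsilon}(X^{1-\delta+\varepsilon})$ exceptions. We bound the exceptional fields by \eqref{eq:trivial}. For the others, Proposition \ref{prop:key} with $2X$ in place of $X$ gives $\#\Cl_K[\ell]\ll_{\ell,\varepsilon}X^{1/2-\delta+\varepsilon}$. Both kinds contribute $\ll_{\ell,\varepsilon}X^{3/2-\delta+2\varepsilon}$, which suffices.\qed

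\subsection{Proof of Theorem \ref{thm:GRH}}

Fix $\delta>0$ with $2k\delta<\varepsilon$, and let $X$ be large. Let $K\in S$ have $D_K\leq X$ and normal closure $\tilde K$, so that $\log D_{\tilde K}\ll_d\log X$. Under our hypothesis, the effective Chebotarev theorem \cite[Theorem 1.1]{LO} gives
\[
s_K(Y)=\frac{\Li(Y)}{[\tilde K:\IQ]}+O_d\bigl(Y^{1/2}\log XY\bigr).
\]
Hence $s_K(Y)\gg_d\pi(Y)$ for $Y\geq X^\delta$.

Sort the fields as in \S\ref{sec:proofquad}, and put $R=(d-1)\ell+1$. If $N^{1/R}\geq X^\delta$, then \eqref{eq:upper} with $Y=N^{1/R}$ yields
\[
\pi(Y)\ll_{d,\ell}\frac{X^{1/2}(\log XY)^{2d-1}}{H_N}+\frac{\pi(Y)^2}Y.
\]
The last term is absorbed as before. Since $Y\leq c_1X^\rho$, we get
\[
H_N\ll_{d,\rho,c_1,\ell,\delta}X^{1/2+2\delta}N^{-1/R}.
\]
By \eqref{eq:trivial}, this also holds if $N^{1/R}<X^\delta$. Taking $k$-th powers and summing over $N\leq c_1X^\rho$ completes the proof.\qed

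\end{document}
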